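\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\phi}{\varphi}

\title[Leafwise Fixed Points without Floer Homology]{Coisotropic Submanifolds and Leafwise Fixed Points without Floer Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of F.~Ziltener bounds the number of leafwise fixed points on a closed, regular coisotropic submanifold from below by its $\Z_2$-Betti sum, for non-degenerate Hamiltonian diffeomorphisms of small Hofer norm. Its proof rests on Chekanov's Lagrangian intersection theorem, and thereby on filtered Floer homology. This article gives a short proof of the full statement that invokes neither of these, nor a Morse complex, nor a gluing theorem. The bound is the rank inequality for a product of two matrices that count half-disks. The product is computed by superposing solutions of a linear equation.
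\end{abstract}

\maketitle
\tableofcontents

\section{Main result}\label{sec:main}

\subsection*{Leafwise fixed points}
Consider a coisotropic submanifold $N$ of a symplectic manifold $(M,\om)$ and a Hamiltonian diffeomorphism $\phi$ of $M$. A point $x\in N$ is \emph{leafwise fixed} if $\phi(x)$ lies on the isotropic leaf of $N$ through $x$. We write $\Fix(\phi,N)$ for the set of these points, $d$ for the Hofer distance, and $A(M,\om,N)\in[0,\infty]$ for the infimum of the positive symplectic areas of smooth disks in $M$ whose boundary lies in a single leaf. The remaining terms are explained in Section \ref{sec:back}. Our subject is the main theorem of \cite{Zi}.

\begin{thm}[Ziltener]\label{thm:leaf}
For every closed, regular coisotropic submanifold $N$ of a geometrically bounded symplectic manifold $(M,\om)$ there is a constant $C\in(0,\infty]$ with $C\geq A(M,\om,N)$, such that
\[|\Fix(\phi,N)|\geq\sum_{i=0}^{\dim N}b_i(N,\Z_2)\]
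whenever $\phi$ is Hamiltonian, $d(\phi,\id)<C$, and $(N,\phi)$ is non-degenerate.
\end{thm}

\subsubsection*{Idea of proof of Theorem \ref{thm:leaf}}
As in \cite{Zi}, the leafwise fixed points are the Hamiltonian chords of a Lagrangian copy $L$ of $N$. Let $m$ be their number, and let $\alpha_1,\dots,\alpha_b$ and $\beta_1,\dots,\beta_b$ be cycles representing dual bases of $H_*(L,\Z_2)$. We count half-disks from $\alpha_i$ to a chord and from a chord to $\beta_j$, each with the weight $T^{\mathrm{action}}$. This gives a $b\times m$ matrix $P$ and an $m\times b$ matrix $Q$. We show that
\begin{equation}\label{eq:PQ}
PQ=\mathbf 1+(\text{terms with positive powers of }T),
\end{equation}
which forces $m\geq b$.

To prove (\ref{eq:PQ}) we make Floer's equation linear near the chords. A long disk then splits into two half-disks by separating its decaying and growing Fourier modes, so $PQ$ counts disks from $\alpha_i$ to $\beta_j$. Once the Hamiltonian is switched off, the disks of area $\leq0$ are constant, and they compute $\alpha_i\cdot\beta_j$.

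\subsection*{Related results}
The Lagrangian $L$ and the comparison of areas in Lemma \ref{le:graph} are taken from \cite{Zi}; we include a short proof. From there \cite{Zi} concludes by quoting the theorem of Yu.~Chekanov \cite{Ch}, which carries all of the analysis. It is this part of the proof that we replace.

Chekanov's proof, its variant with Piunikhin--Salamon--Schwarz maps (both are surveyed by B.~Tonnelier \cite{To}), and the refinement by A.~Kislev and E.~Shelukhin \cite{KS} work with Floer complexes in an action window. That route requires the identity $\partial^2=0$, two chain maps and a chain homotopy, each with its own gluing argument, and a comparison with the homology of $L$. None of these occurs below. What we do quote about holomorphic curves is monotonicity, Fredholm theory, generic transversality and compactness, all stated in Section \ref{sec:back}.

Several ideas are borrowed. Stretching perturbed disks goes back to M.~Gromov \cite{Gr} and H.~Hofer \cite{Ho}. Y.-G.~Oh \cite{Oh1} used it, with the energy estimate (\ref{eq:energy}), to find one intersection point, and C.-G.~Liu \cite{Li} used it to obtain a cup-length bound. The half-disks are the Lagrangian version of those in \cite{PSS}, see P.~Albers \cite{Al}.

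The closest precedent for our count is the proof of the Arnol'd conjecture for closed manifolds by B.~Filippenko and K.~Wehrheim \cite{FW}. They dispense with the Floer differential and argue by the invertibility of a matrix as in (\ref{eq:PQ}), while keeping a Morse complex, a chain homotopy and polyfold gluing. A finite-dimensional model for (\ref{eq:PQ}) is the decomposition of the diagonal by F.~R.~Harvey and H.~B.~Lawson \cite{HL}. Writing a gluing problem as two coupled equations is a known device, see \cite{HT}, and so is the splitting into modes, see T.~Sim\v cevi\'c \cite{Sim}. For a linear equation the two together reduce the problem to the inverse function theorem on a fixed Banach space.

\subsection*{Organization of the article}
Section \ref{sec:back} collects definitions and the quoted facts. Section \ref{sec:reduction} passes to a Lagrangian submanifold, and Section \ref{sec:proofs} carries out the count. The superposition lemma is proved in Appendix \ref{sec:aux}.

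\section{Background}\label{sec:back}

\subsection*{Regularity and non-degeneracy}
A coisotropic submanifold $N$ is \emph{regular} if the set of pairs of points lying on a common leaf is a closed subset and a submanifold of $N\times N$. The first projection from this set to $N$ is then a submersion, because flows tangent to the leaves provide a section through each point. Suppose that $N$ is also closed. By the theorems of Godement \cite[Theorem 3.5.25]{AMR} and Ehresmann \cite{Eh}, the leaf space $N_\om$ is a closed manifold and the projection $\pi\colon N\to N_\om$ is a smooth fiber bundle. The form $\om|_N$ descends to a symplectic form $\om_N$ on $N_\om$.

The pair $(N,\phi)$ is \emph{non-degenerate} if the following never happens: $x\in\Fix(\phi,N)$, $0\neq v\in T_xN$, $d\phi\,v\in TN$, and the linear holonomy along a path in the leaf from $x$ to $\phi(x)$ sends the class of $v$ in $TN/TN^\om$ to that of $d\phi\,v$. Holonomy moves points within their leaves. It therefore becomes the identity when $d\pi$ is used to identify the fibers of $TN/TN^\om$ with tangent spaces of $N_\om$. So for closed, regular $N$ non-degeneracy says that for all $x\in\Fix(\phi,N)$ and $v\in T_xN$,
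\begin{equation}\label{eq:nondeg}
d\phi\,v\in TN\ \text{ and }\ d\pi\,d\phi\,v=d\pi\,v\quad\Longrightarrow\quad v=0.
\end{equation}

\subsection*{Hofer distance and geometric boundedness}
Our sign convention is $dH_t=\om(X_{H_t},\cdot)$, and $\phi_H^t$ is the flow. We put $\|H\|:=\int_0^1(\sup H_t-\inf H_t)\,dt$. The distance $d(\phi,\id)$ is the infimum of $\|H\|$ over all $H$ with $\phi_H^1=\phi$, with no condition on supports.

A symplectic manifold $(W,\Om)$ is \emph{geometrically bounded} if it has a compatible almost complex structure $I$ for which $g:=\Om(\cdot,I\cdot)$ is complete, with bounded sectional curvature and positive injectivity radius. For the rest of this section we fix such a triple $(W^{2n},\Om,I)$ and a closed Lagrangian submanifold $L\subseteq W$.

The compatible almost complex structures are the fields $Ie^S$, where $S$ is $g$-symmetric and anticommutes with $I$. Let $\cJ$ be the set of those for which $S$ has compact support and $|S|<1$ everywhere. These conditions are convex in $S$, so we may cut off and interpolate within $\cJ$.

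\medskip\noindent\textbf{(A) Monotonicity} \cite[Propositions 4.3.1 and 4.7.2]{Sik}. There are $r_0,c_0>0$ with the following property. Let $J\in\cJ$, let $u\colon\Sigma\to W$ be a non-constant, compact, connected $J$-holomorphic curve, and let $U$ be a $g$-ball of radius $r\leq r_0$ centered on $u(\Sigma)$, such that $u(\partial\Sigma)\cap U\subseteq L$. Then $\int_{u^{-1}(U)}u^*\Om\geq c_0r^2$.

\medskip
The constants are uniform over $\cJ$, since they depend only on the isoperimetric inequality of $(W,g,L)$ and on the bounds $e^{-1}g\leq\Om(\cdot,J\cdot)\leq eg$. Let $C_L$ be the infimum of the areas of all non-constant $J$-holomorphic spheres in $W$ and disks with boundary on $L$, for all $J\in\cJ$. By (A) we have $C_L\geq c_0r_0^2>0$.

\subsection*{Floer's equation}
Let $H$ be a compactly supported Hamiltonian on $W$ with $\phi_H^1(L)\pitchfork L$, and let $(J_t)_{t\in[0,1]}$ be a path in $\cJ$. A \emph{chord} is a flow line $x\colon[0,1]\to W$ of $H$ with both ends on $L$. The number of chords is $|L\cap\phi_H^1(L)|<\infty$.

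A \emph{datum} is a smooth family $(K_{s,t},J_{s,t})\in C^\infty(W)\times\cJ$, indexed by $\R\times[0,1]$, that equals $(0,I)$ outside a compact subset of $W$, and that near each end $s=\pm\infty$ equals either $(0,I)$ or $(H_t,J_t)$. Its \emph{solutions} are the maps $u\colon\R\times[0,1]\to W$ with boundary on $L$ that satisfy
\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}\big(\partial_tu-X_{K_{s,t}}(u)\big)=0,\qquad E(u):=\iint|\partial_su|_{J_{s,t}}^2\,ds\,dt<\infty.
\end{equation}
We use the following names.
\begin{itemize}
\item A \emph{strip} is a solution for the datum $(H_t,J_t)$ with $\partial_su\not\equiv0$.
\item A \emph{left cap} is a solution for a datum $\cD^-=(K^-,J^-)$ that equals $(0,I)$ for $s\leq-1$ and $(H_t,J_t)$ for $s\geq0$.
\item A \emph{right cap} is a solution for a datum $\cD^+=(K^+,J^+)$ that equals $(H_t,J_t)$ for $s\leq0$ and $(0,I)$ for $s\geq1$.
\item For $R>0$, an \emph{$R$-disk} is a solution for the datum $(K^R,J^R)$ that equals $\cD^-_{s,t}$ for $s\leq R$ and $\cD^+_{s-R,t}$ for $s\geq0$.
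\end{itemize}

\medskip\noindent\textbf{(B) Fredholm theory} \cite{Fl,RS1,RS2}, \cite[Chapter 4, Appendix C]{MS}. Identify $\R\times[0,1]$ conformally with $\D\setminus\{\pm1\}$, where $\D$ is the closed unit disk. At an end of type $(0,I)$ a solution extends smoothly over the puncture, with a value $u(\pm\infty)\in L$. At an end of type $(H_t,J_t)$ it converges exponentially to a chord. The solutions with given limit chords are the zeros of a smooth Fredholm section over a separable Banach manifold of $W^{1,4}$-maps. The index is given by a Maslov index, so it is homotopy invariant and additive under concatenation at a chord. A constant disk has index $n$. A solution is called \emph{regular} if the linearized section is onto. A weight $e^{\delta|s|}$ at a chord changes neither index nor regularity, provided that $[-\delta,\delta]$ contains no eigenvalue of the asymptotic operator.

\medskip\noindent\textbf{(C) Transversality} \cite{FHS}, \cite{Oh2}, \cite[Chapter 8]{MS}. Let $O\subseteq[0,1]\times W$ be open and relatively compact. After an arbitrarily $C^\infty$-small change of $(J_t)$ within $O$, every strip whose graph $\{(t,u(s,t))\}$ meets $O$ is regular. For fixed $(H_t,J_t)$, all caps are regular after an arbitrarily $C^\infty$-small change of $K^\pm$ within $\{0<\pm s<1\}$ and a compact neighborhood of $L$.

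\medskip\noindent\textbf{(D) Compactness} \cite{Fl}, \cite{Oh2}, \cite[Chapter 4]{MS}. Consider a sequence $u_k$ of one of the kinds below, with $\sup_kE(u_k)<C_L$. By (A) it stays in a compact set, and by the definition of $C_L$ no bubble can form. A subsequence therefore behaves as follows.
\begin{enumerate}[(i)]
\item Solutions for $(\lambda_kK^R,J^R)$, with $R$ fixed and $\lambda_k\in[0,1]$, converge in $C^\infty(\D,W)$.
\item Left caps, or right caps, converge to a chain consisting of one such cap and $\ell\geq0$ strips. If $\ell=0$ they converge in the Banach manifold.
\item $R_k$-disks with $R_k\to\infty$ converge to a chain consisting of a left cap $v_-$, then $\ell\geq0$ strips, then a right cap $v_+$.
\end{enumerate}
In (ii) and (iii) the values at the punctures converge, and for large $k$ the map $u_k$ is homotopic to the concatenation of the chain. If $\ell=0$ in (iii) we write $u_k\to(v_-,v_+)$. This means that $u_k\to v_-$ and $u_k(\cdot+R_k,\cdot)\to v_+$ in $C^\infty_{\mathrm{loc}}$, the respective puncture included, and that $u_k$ is arbitrarily $C^0$-close to the common chord of $v_\pm$ on $\sigma\leq s\leq R_k-\sigma$ once $\sigma$ and $k$ are large.

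\medskip\noindent\textbf{(E) Degree mod 2} \cite{Sm}. If a smooth homotopy of Fredholm sections of index $0$ over a Banach manifold as in (B) has compact zero set, and the zeros at its two ends are regular, then their numbers agree mod $2$.

\subsection*{Action and energy}
The \emph{action} of a solution is
\[a(u):=\int u^*\Om+\Big[\int_0^1K_{s,t}(u(s,t))\,dt\Big]_{s=-\infty}^{s=\infty}.\]
It is invariant under homotopies with fixed limit chords, and additive under concatenation. Equation (\ref{eq:floer}) gives
\[|\partial_su|^2=\Om(\partial_su,\partial_tu)+\partial_s\big(K(u)\big)-(\partial_sK)(u).\]
Integrating, we obtain
\begin{equation}\label{eq:energy}
E(u)\leq a(u)+h(K),\qquad h(K):=\iint\max_W(-\partial_sK_{s,t})\,ds\,dt.
\end{equation}

\section{Reduction to the Lagrangian case}\label{sec:reduction}

The following form of Chekanov's theorem is proved in Section \ref{sec:proofs}. Its constant may be smaller than the one in \cite{Ch}, but this costs nothing in Theorem \ref{thm:leaf}.

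\begin{thm}\label{thm:L}
Let $W,\Om,I,L$ and $C_L$ be as in Section \ref{sec:back}. If $H$ has compact support, $\|H\|<C_L$, and $\phi_H^1(L)\pitchfork L$, then $|L\cap\phi_H^1(L)|\geq\sum_ib_i(L,\Z_2)$.
\end{thm}

Given a closed, connected, regular coisotropic submanifold $N\subseteq M$ and a diffeomorphism $\phi$ of $M$, we set
\begin{gather*}
W:=M\times N_\om,\qquad\Om:=\om\oplus(-\om_N),\\
L:=\{(x,\pi(x))\mid x\in N\},\qquad\Phi:=\phi\times\id.
\end{gather*}

\begin{lemma}\label{le:graph}
The graph $L\cong N$ is Lagrangian, and the following holds.
\begin{enumerate}[(a)]
\item $|\Fix(\phi,N)|=|L\cap\Phi(L)|$. If $(N,\phi)$ is non-degenerate then $\Phi(L)\pitchfork L$.
\item If $M$ is connected then every sphere in $W$, and every disk with boundary on $L$, has the area of some disk in $M$ with boundary in a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph is isotropic since $\om|_N=\pi^*\om_N$. The leaves have dimension $\dim M-\dim N$, so $\dim W=2\dim N$.

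(a) The point $\Phi(x,\pi(x))$ lies on $L$ exactly when $\phi(x)\in N$ and $\pi(\phi(x))=\pi(x)$. At such a point $d\Phi(v,d\pi\,v)$ is tangent to $L$ exactly when $v$ satisfies the hypothesis of (\ref{eq:nondeg}).

(b) Let $(v,w)\colon(\D,S^1)\to(W,L)$ be a disk. Since $\pi\circ v=w$ on $S^1$, the homotopy $(r,z)\mapsto w(rz)$ lifts to a cylinder $f\colon[0,1]\times S^1\to N$ with $f(1,\cdot)=v|_{S^1}$. Its area is $\int w^*\om_N$. Attaching it to $v$, with $r$ running from $1$ to $0$, gives a disk of area $\int v^*\om-\int w^*\om_N=\int(v,w)^*\Om$ with boundary in the leaf $\pi^{-1}(w(0))$. A reparametrization makes this disk smooth. A sphere can be homotoped to meet $L$, and is then a disk with constant boundary.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:leaf}]
Both sides of the inequality are additive over the finitely many components of $N$, and passing to a component does not decrease $A$. Taking the least of the resulting constants, we may thus assume that $N$, and then $M$, is connected. Since $N_\om$ is closed, $W=M\times N_\om$ is geometrically bounded, with $I$ a product structure. Put $C:=C_L>0$. Non-constant holomorphic curves have positive area, so Lemma \ref{le:graph}(b) gives $C\geq A(M,\om,N)$.

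Let $\phi=\phi_G^1$ with $\|G\|<C$. Subtracting a function of $t$, we arrange that $\inf G_t\leq0\leq\sup G_t$. Choose a compactly supported $\rho\colon M\to[0,1]$ that equals $1$ near $\bigcup_t\phi_G^t(N)$, and let $H$ be the pullback of $\rho G$ to $W$. Then $H$ has compact support, $\|H\|\leq\|G\|<C$, and $\phi_H^1(L)=\Phi(L)$. The result follows from Theorem \ref{thm:L} and Lemma \ref{le:graph}(a).
\end{proof}

For the proof of Theorem \ref{thm:L} we choose $(J_t)$ as follows.

\begin{lemma}\label{le:linear}
There are a path $(J_t)$ in $\cJ$, a closed ball $B\subseteq\R^{2n}$ about $0$, and for each chord $x$ a smooth family of charts $\kappa_t\colon B\to W$ with $\kappa_t(0)=x(t)$, with the following properties.
\begin{enumerate}[(a)]
\item The substitution $u=\kappa_t(\xi)$ turns the boundary value problem for the datum $(H_t,J_t)$ into the linear problem
\[D\xi:=\partial_s\xi+\cA\xi=0,\qquad\xi(s,0)\in\R^n\times0,\quad\xi(s,1)\in0\times\R^n.\]
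Here $\cA=j_t\partial_t$ for a path of complex structures $j_t$ on the vector space $\R^{2n}$, and $\cA$ is self-adjoint with compact inverse. Hence on any $s$-interval a solution has an orthogonal expansion
\begin{equation}\label{eq:modes}
\xi(s,\cdot)=\sum_{\mu\neq0}e^{-\mu s}\xi_\mu,\qquad\cA\xi_\mu=\mu\xi_\mu.
\end{equation}
\item Every strip has index at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a Darboux chart $\kappa$ centered at $x(0)$ in which the transverse Lagrangians $L$ and $(\phi_H^1)^{-1}(L)$ are $\R^n\times0$ and $0\times\R^n$. Set $\kappa_t:=\phi_H^t\circ\kappa$ and $j_t:=(\kappa_t^*I)(0)$, and write $(\kappa_t)_*j_t=Ie^{S_t}$. Since $S_t$ vanishes at $x(t)$, we have $|S_t|<1$ nearby. Cutting off $S_t$ at each chord, we obtain $J_t\in\cJ$ with $\kappa_t^*J_t=j_t$ on a small ball $B$. This gives the equation in (a). For the inner product $\int_0^1\om_0(\xi,j_t\eta)\,dt$, with $\om_0$ the standard form, the operator $\cA$ is symmetric by integration by parts. The two boundary subspaces are complementary, so $\cA\xi=\eta$ is solved uniquely by integration, and the inverse is compact.

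For small $B$ the compact tubes $U_x:=\{(t,\kappa_t(\xi))\mid t\in[0,1],\,\xi\in B\}$ are disjoint. Let $O$ be a relatively compact open neighborhood of their union, with the tubes removed. The graph of a strip starts in some $U_x$. It cannot stay there, since by (\ref{eq:modes}) a solution that is bounded on all of $\R$ vanishes. So it meets $O$. A change of $J_t$ within $O$ affects neither this argument nor (a). By (C) we may therefore assume that all strips are regular. The kernel of the linearization at a strip $u$ contains $\partial_su\neq0$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
We take $(J_t)$ from Lemma \ref{le:linear}. To define $\cD^\pm$ we interpolate between $I$ and $J_t$ within $\cJ$, and let $K^\pm$ be $H$ times a monotone cut-off function of $s$. Then $h(K^-)=-\int\min H_t\,dt$ and $h(K^+)=\int\max H_t\,dt$, and these add up to $\|H\|$. By (C) we may perturb $K^\pm$ so that all caps are regular and still
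\[h:=h(K^-)+h(K^+)<C_L.\]
Note that $h(K^R)=h$ for every $R$.

Let $b:=\sum_ib_i(L,\Z_2)$. Every $\Z_2$-homology class is the image of the fundamental class of a closed manifold \cite[Th\'eor\`eme III.2]{Th}. So by Poincar\'e duality there are smooth maps $\alpha_i\colon Y_i\to L$ and $\beta_j\colon Z_j\to L$ from closed manifolds, $1\leq i,j\leq b$, with mod $2$ intersection numbers $\alpha_i\cdot\beta_j=\delta_{ij}$. (This number is $0$ if the dimensions are not complementary.) The caps form countably many manifolds. By Sard's theorem we may assume that each $\alpha_i$ is transverse to the map $u\mapsto u(-\infty)$ on left caps, and that each $\beta_j$ is transverse to $u\mapsto u(\infty)$ on right caps and to every $\alpha_i$.

From now on solutions are \emph{marked}. A left cap comes with a point $y\in Y_i$ such that $\alpha_i(y)=u(-\infty)$, a right cap with a point $z\in Z_j$ such that $\beta_j(z)=u(\infty)$, and a disk with both. Index and regularity refer to the problem with these constraints. Thus a mark lowers the index by the codimension of its cycle, and the index remains additive. Convergence includes convergence of the marks, and (D) still holds since $Y_i$ and $Z_j$ are compact. All marked caps are regular, and so have index at least $0$.

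Let $\cM^-_{ix}$ and $\cM^+_{xj}$ be the sets of marked left and right caps with limit chord $x$, index $0$, and energy at most $h$. We fix $i$, $j$ and a real number $c\leq0$, and define
\begin{align*}
\cP&:=\bigsqcup_x\big\{(v_-,v_+)\in\cM^-_{ix}\times\cM^+_{xj}\ \big|\ a(v_-)+a(v_+)=c\big\},\\
\cM^R&:=\{\text{marked $R$-disks of index $0$ and action $c$}\}.
\end{align*}

\begin{claim}\label{claim:long}
The sets $\cM^-_{ix}$ and $\cM^+_{xj}$ are finite. For large $R$ all elements of $\cM^R$ are regular, and $|\cM^R|=|\cP|$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:long}]
By (\ref{eq:energy}) the elements of $\cM^R$ have energy at most $c+h\leq h$. So (D) applies to every sequence in $\cM^-_{ix}$, in $\cM^+_{xj}$, or in $\cM^{R_k}$ with $R_k\to\infty$. The indices in the limit chain add up to $0$. Each cap contributes at least $0$ and each strip at least $1$. Hence there are no strips, and the caps have index $0$.

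Regular caps of index $0$ are isolated, so the first assertion follows. For a sequence of disks the limit $(v_-,v_+)$ has total action $c$, and so total energy at most $c+h\leq h$. It therefore lies in $\cP$.

Lemma \ref{le:super} below assigns to each $v$ in the finite set $\cP$ a regular element $u_v^R\in\cM^R$, for large $R$. These elements are eventually distinct, because $u_v^R\to v$. If there were further elements for a sequence $R_k\to\infty$, a subsequence of them would converge to some $v\in\cP$. This contradicts the uniqueness statement of that lemma.
\end{proof}

\begin{claim}\label{claim:degree}
For $R$ as in Claim \ref{claim:long}, the number $|\cM^R|$ is odd if and only if $c=0$ and $i=j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:degree}]
Consider the marked solutions of index $0$ and action $c$ for the data $(\lambda K^R,J^R)$, $\lambda\in[0,1]$. By (\ref{eq:energy}) their energy is at most $c+\lambda h<C_L$, so by (D)(i) they form a compact set.

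For $\lambda=0$ we have $0\leq E(u)\leq c$. Thus there is no solution if $c<0$. If $c=0$ the solutions are constant. At a constant $p\in L$ the unmarked linearized equation is $\partial_s\xi+J^R_{s,t}(p)\partial_t\xi=0$, for maps $\xi\colon(\D,S^1)\to(T_pW,T_pL)$. By Stokes' theorem its solutions have zero energy, so the kernel is $T_pL$. As the index is $n$, the operator is onto. Since $\alpha_i\pitchfork\beta_j$, the marked constants are regular as well. They are the pairs $(y,z)$ with $\alpha_i(y)=\beta_j(z)$, and have index $\dim Y_i+\dim Z_j-n$. The number of those of index $0$ is thus $\alpha_i\cdot\beta_j=\delta_{ij}$ mod $2$. In both cases the claim follows from (E).
\end{proof}

Let $\Lambda$ be the ring of finite sums of powers $T^r$, $r\in\R$, with coefficients in $\Z_2$. It is an integral domain, as one sees from lowest terms. We define matrices over $\Lambda$ by
\[P_{ix}:=\sum_{v\in\cM^-_{ix}}T^{a(v)},\qquad Q_{xj}:=\sum_{v\in\cM^+_{xj}}T^{a(v)}.\]
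For $c\leq0$ the coefficient of $T^c$ in $(PQ)_{ij}$ is $|\cP|$ mod $2$. Claims \ref{claim:long} and \ref{claim:degree} therefore give (\ref{eq:PQ}), and so $\det(PQ)$ has constant term $1$. Over the field of fractions of $\Lambda$ we conclude that
\[b=\operatorname{rank}PQ\leq\text{number of chords}=|L\cap\phi_H^1(L)|.\qedhere\]
\end{proof}

\appendix
\section{Auxiliary result}\label{sec:aux}

We keep the setting of the proof of Theorem \ref{thm:L}. All caps and disks are marked, and we omit the marks and the variable $t$ from the notation.

\begin{lemma}[Superposition]\label{le:super}
Let $v=(v_-,v_+)$ consist of a left and a right cap with the same limit chord, both regular and of index $0$. For all large $R$ there is a regular $R$-disk $u_v^R$ of index $0$ and action $a(v_-)+a(v_+)$, such that $u_v^R\to v$ as $R\to\infty$. If $R_k\to\infty$ and $u_k$ are $R_k$-disks with $u_k\to v$, then $u_k=u_v^{R_k}$ for large $k$.
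\end{lemma}

\begin{proof}
Near the chord we compute in the charts of Lemma \ref{le:linear}. Let $2\delta$ be the least absolute value of an eigenvalue of $\cA$. We use the Banach manifolds of (B) with the weight $e^{\delta|s|}$ at the chord. Fix $\sigma\geq1$ such that $v_-(s)$ and $v_+(-s)$ lie in $\frac13B$ for $s\geq\sigma-1$, and a smooth function $\chi\colon\R\to[0,1]$ that vanishes for $s\leq\sigma$ and equals $1$ for $s\geq\sigma+1$. Let $R\geq2\sigma+2$.

\smallskip\noindent\textbf{Existence.}
Write $\cF^\pm$ for the left-hand side of Floer's equation for $\cD^\pm$. For pairs $w=(w_-,w_+)$ near $v$ consider the system
\begin{equation}\label{eq:system}
\begin{aligned}
\cF^-(w_-)(s)+\chi'(s)\,w_+(s-R)&=0,\\
\cF^+(w_+)(s)-\chi'(-s)\,w_-(s+R)&=0.
\end{aligned}
\end{equation}
The space of pairs does not depend on $R$. The two coupling terms are linear in the chart, and because of the weight their operator norm is $O(e^{-\delta R})$. Without them, $v$ is a zero with invertible derivative. By the inverse function theorem there is a neighborhood of $v$, independent of $R$, in which (\ref{eq:system}) has exactly one solution $w^R$ for large $R$. Moreover $w^R\to v$, and the linearization of (\ref{eq:system}) at $w^R$ is invertible.

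The \emph{superposition} of a pair $w$ near $v$ is the map
\[u(s):=\begin{cases}
w_-(s),&s\leq\sigma,\\
\chi(R-s)\,w_-(s)+\chi(s)\,w_+(s-R),&\sigma\leq s\leq R-\sigma,\\
w_+(s-R),&s\geq R-\sigma.
\end{cases}\]
It takes values in $B$ on $[\sigma-1,R-\sigma+1]$. Each of the functions $\chi(s)$ and $\chi(R-s)$ equals $1$ where the other one varies. Hence on the middle interval
\begin{align*}
Du(s)={}&\chi(R-s)\big[Dw_-(s)+\chi'(s)\,w_+(s-R)\big]\\
&+\chi(s)\big[Dw_+(s-R)-\chi'(R-s)\,w_-(s)\big].
\end{align*}
For $w=w^R$ both brackets vanish by (\ref{eq:system}). So the superposition $u_v^R$ of $w^R$ is an $R$-disk, and $u_v^R\to v$ by elliptic regularity. It is homotopic to the concatenation of $v_-$ and $v_+$, which gives its index and action.

\smallskip\noindent\textbf{Uniqueness.}
Let $R=R_k$ and $u=u_k$, with $k$ so large that $u$ takes values in $B$ on $[\sigma-1,R-\sigma+1]$. There we write $u=u_>+u_<$, collecting the terms of (\ref{eq:modes}) with $\mu>0$ and with $\mu<0$. The series $u_>$ solves the linear equation for all $s>\sigma-1$, and $u_<$ does so for all $s<R-\sigma+1$. Uniformly in $k$ we have
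\begin{equation}\label{eq:decay}
\|u_>(s)\|_{C^1}+\|u_<(R-s)\|_{C^1}=O(e^{-2\delta s}),\qquad s\geq\sigma.
\end{equation}
Indeed, $u_>(\sigma-1)$ and $u_<(R-\sigma+1)$ are bounded in $L^2$ by orthogonality, the norm $\|\cA^2\cdot\|_{L^2}$ controls the $C^1$-norm, and $\mu^2e^{-|\mu|\tau}=O(e^{-2\delta\tau})$ uniformly for $|\mu|\geq2\delta$ and $\tau\geq1$. We split $u$ into the pair
\begin{equation}\label{eq:split}
\begin{aligned}
w_-(s)&:=\begin{cases}u(s)-\chi(s)\,u_<(s),&s\leq\sigma+1,\\ u_>(s),&s\geq\sigma+1,\end{cases}\\
w_+(s-R)&:=\begin{cases}u_<(s),&s\leq R-\sigma-1,\\ u(s)-\chi(R-s)\,u_>(s),&s\geq R-\sigma-1.\end{cases}
\end{aligned}
\end{equation}
Here a term is omitted where its cut-off factor vanishes. By (\ref{eq:decay}) and the hypothesis $u_k\to v$, the pairs $w$ converge to $v$ in $C^1_{\mathrm{loc}}$, and they decay uniformly like $e^{-2\delta|s|}$. So they converge in the weighted norm.

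On $[\sigma,\sigma+1]$ we have $Dw_-(s)=-\chi'(s)u_<(s)=-\chi'(s)w_+(s-R)$, and elsewhere $\cF^-(w_-)=0$. This is the first equation of (\ref{eq:system}), and the second follows in the same way. Hence $w=w^R$ for large $k$. The superposition of (\ref{eq:split}) is $u$, so $u=u_v^R$.

\smallskip\noindent\textbf{Regularity.}
Let $\xi$ lie in the kernel of the linearized problem at $u_v^R$. On $[\sigma-1,R-\sigma+1]$ it satisfies $D\xi=0$, so (\ref{eq:split}) splits it into a pair $(\xi_-,\xi_+)$ that decays like $e^{-2\delta|s|}$. For $s\leq\sigma$ the maps $w^R_-$ and $u_v^R$ agree, and for $s\geq\sigma-1$ the operator $\cF^-$ is the linear operator $D$. The situation at the other end is symmetric. The computation above thus shows that $(\xi_-,\xi_+)$ solves the linearization of (\ref{eq:system}) at $w^R$. Hence it vanishes, together with the variation of the marks, and so does its superposition $\xi$. An injective Fredholm operator of index $0$ is onto, so $u_v^R$ is regular.
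\end{proof}

\end{document}
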